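\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\title[Globally coupled maps with arbitrarily many sites]{Uniqueness of the invariant measure for discontinuously coupled circle maps with arbitrarily many sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ expanding circle maps with a global diffusive coupling that is discontinuous at antipodal points. B\'alint, Keller, S\'elley and T\'oth conjectured that this system has a unique absolutely continuous invariant measure below a coupling threshold that does not depend on $N$. We prove this for all site maps $x\mapsto dx$, including the doubling map. The measure is exponentially mixing and attracts almost every orbit, and for $d\ge3$ one can take the threshold $1-2/d$. For every $C^2$ site map with expansion $\omega>2$ and coupling below $(\omega-2)/(\omega+2)$, we prove that there is at most one such measure, and that it exists for generic site maps.

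The proof obtains uniqueness from synchronization: starting from any open set, sites can be merged into clusters one pair at a time.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a finite system of globally coupled maps. Formal definitions are in Section~\ref{s:model}. In outline, the setting is this:
\begin{itemize}
\item A state consists of $N$ points on the circle, called sites.
\item In one time step, each site moves by $\eps$ times the average of its signed distances to all the sites. Then an expanding map $T$ is applied to each site.
\item The signed distance jumps at antipodal points, so the resulting map of $\T^N$ is only piecewise smooth.
\end{itemize}

The model goes back to Koiller and Young \cite{KY}. For the doubling map, Fernandez \cite{F14} found that ergodicity can break down while the system is still expanding. This has been proved for small $N$ \cite{F14,SB,S,F20}. For each fixed $N$, perturbation theory \cite{KK} gives a unique absolutely continuous invariant probability measure (acim) when $\eps$ is small, but the admissible range of $\eps$ depends on $N$; see \cite[Section 2]{F20}. The continuum limit has a stable invariant density at weak coupling, as was shown in \cite{SB} for the doubling map and by B\'alint, Keller, S\'elley and T\'oth \cite{BKST} for nonlinear maps. The following question, for which \cite[Section 6.2]{BKST} predicts a positive answer on the basis of simulations, remained open:
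\begin{itemize}
\item \textbf{Weak coupling, any size.} Is there an $\eps^*>0$ such that the acim is unique for all $\eps<\eps^*$ and all $N$?
\end{itemize}

For continuous couplings, results that are uniform in the system size have a long history \cite{J,KL,BKZ}, surveyed in \cite{Ta}. Recent advances include uniform-in-time propagation of chaos for $C^3$ interactions \cite{ETT} and for noisy maps \cite{TT}. These methods do not cover the present model. A coordinate circle crosses $N-1$ discontinuities, however small $\eps$ is. Super-exponentially many domains of continuity meet at a configuration of two antipodal clusters. Moreover, the image of the coupling map has measure at most $(1-\eps)^{N-1}$. For large $N$ one has to exclude invariant sets whose pieces are cut as fast as they are expanded.

We answer the question positively for all maps $x\mapsto dx$ (Theorem~\ref{t:lin}). In particular, the ergodicity breaking thresholds of the coupled doubling maps are bounded away from zero. For nonlinear maps with expansion larger than two, we prove that there is never more than one acim below an explicit threshold, and that generically there is one (Theorem~\ref{t:nonlin}). Nonlinear maps with weaker expansion are not covered.

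The idea is to control the cuts by collisions. If an iterate of an open set contains a point at which two sites coincide, we fuse them into one heavier site and continue in lower dimension. If no collision ever happens, then the sites stay in separate intervals, so their antipodes cannot cut very finely. A step then costs at most a factor two in size, whatever the dimension. This settles expansion larger than two. The coupled doubling maps expand by slightly less than two, and need a finer argument based on entropy.

Section~\ref{s:model} states the results. The topological statement behind them is proved in Section~\ref{s:large} for expansion larger than two and in Section~\ref{s:doubling} for the doubling map. Section~\ref{s:measures} deduces the statements on invariant measures. Section~\ref{s:remarks} discusses the thresholds and the remaining problems.

\section{The model and main results}\label{s:model}

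Let $\T=\R/\Z$. We write $\|u\|$ for the distance from $u$ to $\Z$, and $[u]$ for the integer nearest to $u$ when $u\notin\frac12+\Z$. Put $g(u)=u-[u]$ for such $u$, and $g(\frac12)=0$. The site map $T:\T\to\T$ is $C^2$, with $\omega=\min|T'|>1$. For $0<\eps<1$ define $F=F_{N,\eps}:\T^N\to\T^N$ by
\[
F(x)_i=T(\Phi(x)_i),\qquad \Phi(x)_i=x_i+\frac\eps N\sum_{j=1}^N g(x_j-x_i).
\]
The singular set and the collision set are
\[
\cS=\{x: x_i-x_j\in\tfrac12+\Z\text{ for some }i,j\},\qquad
\cC=\{x: x_i-x_j\in\Z\text{ for some }i\ne j\}.
\]
For an open set $U$, the image $F(U)$ always means $F(U\setminus\cS)$, and $F^n(U)$ is defined by iterating this convention. Thus the value of $g(\frac12)$ plays no role.

Let $\mathcal L$ be the transfer operator of $F$. We call $F$ \emph{stable} if the following hold:
\begin{enumerate}
\item $F$ has exactly one acim $\mu=\rho\Leb$, and $\mu$ is exact;
\item there are $C>0$ and $\gamma<1$ with $\|\mathcal L^nf-\rho\int f\|_{BV}\le C\gamma^n\|f\|_{BV}$ for all $f\in BV(\T^N)$ and all $n$;
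\item the orbit of Lebesgue almost every point is equidistributed with respect to $\mu$.
\end{enumerate}
The constants $C$ and $\gamma$ may depend on $N$.

\begin{theo}\label{t:lin}
Let $T(x)=dx$ with an integer $d\ge2$. There is an $\eps^*(d)>0$ such that $F_{N,\eps}$ is stable for all $0<\eps<\eps^*(d)$ and all $N\ge1$. For $d\ge3$ one can take $\eps^*(d)=1-2/d$.
\end{theo}

For comparison, this system is expanding exactly when $\eps<1-1/d$ (if $N\ge2$).

\begin{theo}\label{t:nonlin}
Fix $0<\eps<1$, and let $\mathcal T_\eps$ be the open set of $C^2$ site maps with $\eps<\frac{\omega-2}{\omega+2}$.
\begin{enumerate}
\item[(a)] For every $T\in\mathcal T_\eps$ and every $N\ge1$, the map $F_{N,\eps}$ has at most one acim, and any acim is exact.
\item[(b)] For $T$ in a residual subset of $\mathcal T_\eps$, the map $F_{N,\eps}$ is stable for every $N\ge1$.
\end{enumerate}
\end{theo}

The site maps in \cite{BKST} have degree less than $\omega^2$. So all those of degree at least four belong to $\mathcal T_\eps$ for small $\eps$. Both theorems rest on the following result.

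\begin{theo}\label{t:top}
Let $T$ and $\eps$ be as in Theorem~\ref{t:lin}, or let $T\in\mathcal T_\eps$. For every $N$ and all non-empty open sets $U,U'\subset\T^N$,
\[
F^n(U)\cap F^n(U')\ne\emptyset\quad\text{for all large }n.
\]
Unless $T$ is the doubling map, $F^n(U)$ contains the diagonal $\{x_1=\dots=x_N\}$ for all large $n$.
\end{theo}

\section{Proof of Theorem~\ref{t:top}: expansion larger than two}\label{s:large}

\subsection{Clusters}
For positive weights $w=(w_1,\dots,w_M)$ with sum one, define $F_w$ on $\T^M$ like $F$, with $\sum_jw_jg(x_j-x_i)$ in place of the average. We keep the notation $\cS$, $\cC$, and we do not distinguish maps and sets from their lifts to $\R^M$. Outside $\cS$,
\begin{equation}\label{e:phi}
\Phi(x)_i=(1-\eps)x_i+\eps\, w\cdot x+\eps\sum_jw_j[x_i-x_j].
\end{equation}
The linear part of this map has inverse $(1-\eps)^{-1}(I-\eps\mathbf 1w^{\top})$, where $\mathbf 1=(1,\dots,1)^\top$. Let $B(x,r)$ be the open ball in the maximum norm, which we call a cube, and put
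\[
\lambda=\omega\,\frac{1-\eps}{1+\eps}.
\]
If $B(x,r)$ avoids $\cS$, then $F_w$ agrees on it with a diffeomorphism of $\R^M$ whose inverse is $\lambda^{-1}$-Lipschitz. Hence
\begin{equation}\label{e:expand}
F_w(B(x,r))\supset B(F_w(x),\lambda r)\qquad\text{if }B(x,r)\cap\cS=\emptyset.
\end{equation}
In particular, images of open sets are open.

Let $\pi$ be a partition of $\{1,\dots,N\}$ into $M$ blocks, and let $\Delta_\pi$ be the set of points whose coordinates are constant on each block. It is an invariant copy of $\T^M$. On it $F$ acts as $F_w$, where $Nw$ lists the sizes of the blocks, and the singular sets correspond.

We call a non-empty open set $V\subset\T^M$ a \emph{trap} for $F_w$ if $F_w(V)\subset V$ and $V\cap\cC=\emptyset$.

\begin{lem}\label{l:merge}
Suppose that no $F_w$ with $M>M_0$ sites has a trap. Then for every $N$, each non-empty open $U\subset\T^N$ has an iterate that meets some $\Delta_\pi$ with at most $M_0$ blocks.
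\end{lem}

\begin{proof}
Among the partitions for which $\Delta_\pi$ meets $U^+=\bigcup_{n\ge0}F^n(U)$, choose one with the fewest blocks. The set $U^+\cap\Delta_\pi$ is invariant and open in $\Delta_\pi$. By minimality it contains no collision of two blocks. So it is a trap.
\end{proof}

When $T(x)=dx$, we can discard the term $\eps\,w\cdot x$ in \eqref{e:phi}, since it rotates all sites together. Put $\beta=d(1-\eps)$ and
\begin{equation}\label{e:G}
G(x)_i=\beta x_i+d\eps\sum_jw_j[x_i-x_j],\qquad x\in\R^M\setminus\cS.
\end{equation}
Then $G(x+c\mathbf 1)-F_w(x)\in\R\mathbf 1$ for every $c$. If $V$ is a trap, then $V+\R\mathbf 1$ is open, avoids $\cC$ and is $G$-invariant. On each component of $\R^M\setminus\cS$, the map $G$ is multiplication by $\beta$ followed by a translation.

\subsection{Cubes without collisions}

\begin{lem}\label{l:cube}
Let $M\ge2$. A cube of radius $r$ that avoids $\cC$ contains a cube of radius $r/2$ that avoids $\cS$.
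\end{lem}

\begin{proof}
Let $x$ be the centre. Then $\|x_i-x_j\|\ge2r$ for $i\ne j$, and in particular $r\le\frac14$. List the points $x_i+k/2$, $k\in\Z$, with multiplicity as a non-decreasing sequence $(z_m)_{m\in\Z}$. Do this so that $z_{m+M}=z_m+\frac12$ and the site $i$ depends only on $m$ modulo $M$. Among three consecutive terms, two have the same parity of $k$. Therefore $z_{m+2}-z_m\ge2r$, and $z_m-z_{m-l}\ge(l-1)r$ for all $l\ge0$. Define
\[
z_m'=\sup_{l\ge0}\,(z_{m-l}+lr)-\frac r2 .
\]
Then $|z'_m-z_m|\le r/2$, $z'_{m+1}\ge z'_m+r$ and $z'_{m+M}=z'_m+\frac12$. Moving each $x_i$ by the corresponding $z'_m-z_m$ gives a point $x'$ with $B(x',r/2)\subset B(x,r)$ and $\|x_i'-x_j'-\frac12\|\ge r$ for $i\ne j$.
\end{proof}

Let $T\in\mathcal T_\eps$, which means $\lambda>2$, and suppose that $V$ is a trap with $M\ge2$. By Lemma~\ref{l:cube} and \eqref{e:expand}, if $V$ contains a cube of radius $r$, then it contains one of radius $\lambda r/2$. Iterating this contradicts the bound $r\le\frac14$. If $T(x)=dx$ and $\eps<1-2/d$, the same argument applies to $G$ and $V+\R\mathbf 1$, with $\beta>2$ in place of $\lambda$.

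By Lemma~\ref{l:merge} with $M_0=1$, some iterate of $U$ meets the diagonal, and so contains an arc of it. The diagonal avoids $\cS$, and $F$ acts on it as $T$. Hence all sufficiently late iterates contain the whole diagonal. This proves Theorem~\ref{t:top} except for the doubling map.

\section{Proof of Theorem~\ref{t:top}: the doubling map}\label{s:doubling}

In this section $T(x)=2x$ and $\beta=2(1-\eps)$. We prove two propositions.

\begin{prop}\label{p:many}
There are $M_0$ and $\eps_0>0$ such that, for $0<\eps<\eps_0$, no $F_w$ with $M>M_0$ sites has a trap.
\end{prop}

\begin{prop}\label{p:few}
For each $M$ there is an $\eps_M>0$ with the following property. Let $0<\eps<\eps_M$, let $w$ be any weights on $M$ sites, and let $U\subset\T^M$ be open and non-empty. Then $F_w^n(U)$ contains the point $(\frac1M,\frac2M,\dots,1)$ for all large $n$.
\end{prop}

These imply the theorem with $\eps^*(2)=\min\{\eps_M:0\le M\le M_0^2\}$. Indeed, by Lemma~\ref{l:merge}, some iterates of $U$ and $U'$ meet $\Delta_{\pi}$ and $\Delta_{\pi'}$, where both partitions have at most $M_0$ blocks. Their common refinement $\pi''$ has at most $M_0^2$ blocks, and $\Delta_{\pi''}\supset\Delta_\pi\cup\Delta_{\pi'}$. So both iterates meet $\Delta_{\pi''}$ in non-empty relatively open sets. By Proposition~\ref{p:few}, all late iterates of $U$ and $U'$ have a point in common.

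\subsection{Many clusters: proof of Proposition~\ref{p:many}}
Here is the plan. In a trap, each site has an interval in which it can move on its own. To compensate for the expansion, the cuts of this interval by antipodes must have average entropy $\log\beta\approx\log2$. We show that these intervals rarely overlap, so that they contain on average at most about one antipode each. We also show that about a quarter of them contain none. By concavity of the logarithm, the average entropy is then too small.

We regard the sites $x_i$ and their \emph{antipodes} $x_i+\frac12$ as points of the circle, and speak of the left and right neighbour of a site among the sites. For $x\notin\cS\cup\cC$, call a pair $\{i,j\}$ \emph{balanced} if
\begin{itemize}
\item $x_i+\frac12$ and $x_j$ are consecutive in the set of all sites and antipodes, and
\item each of the two open arcs between $x_i$ and $x_j$ carries total weight at most $\frac12$.
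\end{itemize}

\textbf{A random polytope.} Suppose that there is a trap. Then there is a non-empty open $G$-invariant set $V\subset\R^M$ that avoids $\cC$. Choose a cube $P_0\subset V$, let $X(0)$ be uniformly distributed in it, and put $X(t)=G^t(X(0))$. Almost surely the orbit avoids $\cS$. Let $P_t'$ be the component of $P_t\setminus\cS$ containing $X(t)$, and let $P_{t+1}=G(P'_t)$. Let $\cF_t$ be the finite algebra generated by the integers $[X_i(s)-X_j(s)]$, $s<t$. The set $P_t$ is an open convex subset of $V$ determined by $\cF_t$. Conditionally on $\cF_t$, the point $X(t)$ is uniform in $P_t$.

Let
\[
I_i(t)=\big(X_i(t)-l_i(t),\,X_i(t)+r_i(t)\big)
\]
be the interval in which the $i$-th coordinate of $X(t)$ can vary without leaving $P_t$, the other coordinates being fixed. As $P_t$ avoids $\cC$, this interval lies between the two neighbours of site $i$. Let $\nu_i(t)$ be the number of antipodes of other sites in $I_i(t)$. An antipode can belong only to the intervals of the two sites that enclose it, so
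\begin{equation}\label{e:2M}
\sum_i\nu_i(t)\le2M.
\end{equation}
These antipodes divide $I_i(t)$ into $\nu_i(t)+1$ parts. The part containing $X_i(t)$ is stretched by the factor $\beta$ and becomes $I_i(t+1)$. In particular $r_i(t+1)\le\beta r_i(t)$ and $l_i(t+1)\le\beta l_i(t)$.

Let $H_i(t)$ be the Shannon entropy of the normalized lengths of the parts. Given $\cF_t$ and the other coordinates, $X_i(t)$ is uniform in $I_i(t)$. Therefore
\[
\E\log|I_i(t+1)|=\E\log|I_i(t)|+\log\beta-\E H_i(t).
\]
For a non-negative process $Y$, write $\langle Y\rangle=\limsup_n\frac1n\sum_{t<n}\E Y(t)$. Since $|I_i(t)|\le1$, we obtain
\begin{equation}\label{e:lower}
\Big\langle\sum_iH_i\Big\rangle\ge M\log\beta.
\end{equation}

Let $b(t)$ be the number of balanced pairs of $X(t)$. We need two lemmas, whose proofs are postponed.

\begin{lem}\label{l:typical}
For each $\eta\in(0,0.01)$, if $M$ is large enough and $\eps$ is small enough, depending only on $\eta$, then
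\[
\langle b\rangle\le2\eta M,\qquad \big\langle\#\{i:\nu_i\ge1\}\big\rangle\le0.8M.
\]
\end{lem}

\begin{lem}\label{l:overlap}
Let $t\ge K\ge1$ and $2^K\eps\le\frac1{10}$. Suppose that at time $t$ the right neighbour of $i$ is $j$, at distance $D<r_i(t)+l_j(t)<\frac15$. Suppose also that
\begin{equation}\label{e:shrunk}
2r_i(t)\le\beta^Kr_i(t-K),\qquad 2l_j(t)\le\beta^Kl_j(t-K).
\end{equation}
Then $\{i,j\}$ is balanced at one of the times $t-K,\dots,t-1$.
\end{lem}

\textbf{Choice of constants.} Let $\kappa(\delta)$ be the entropy of the vector $(\delta,1-2\delta,\delta)$. Fix $\delta\in(0,\frac14)$ with $\kappa(\delta)+4\delta\le0.01$, an integer $K\ge4000/\delta$, and $\eta=10^{-4}/K$. Assume that $M\ge10^5$, that $\eps\le2^{-K}/10$, and that Lemma~\ref{l:typical} applies.

Let $I_i^\circ(t)$ be $I_i(t)$ with the fraction $\delta$ of its length removed at each end. Let $\nu_i^\circ(t)$ be the number of antipodes of other sites in it. Refining the partition of $I_i(t)$ by the endpoints of $I_i^\circ(t)$ gives
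\[
H_i\le\kappa(\delta)+\log(1+\nu_i^\circ)+2\delta\log(1+\nu_i).
\]
Hence, by \eqref{e:2M},
\begin{equation}\label{e:trim}
\sum_iH_i\le0.01M+\sum_i\log(1+\nu_i^\circ).
\end{equation}

\textbf{Few antipodes are counted twice.} Call $(i,j)$ a \emph{sharing pair} at time $t$ if $j$ is the right neighbour of $i$ and some antipode between them is counted in both $\nu_i^\circ(t)$ and $\nu_j^\circ(t)$. For such a pair, the distance $D$ from $i$ to $j$ satisfies $D<r_i(t)+l_j(t)\le2D$. Moreover,
\begin{equation}\label{e:cut}
r_i(t+1)\le(1-\delta)\beta r_i(t),\qquad l_j(t+1)\le(1-\delta)\beta l_j(t).
\end{equation}
For $t\ge K$ we divide the sharing pairs into three classes.

First, at most $10$ pairs have $D\ge\frac1{10}$.

Second, consider the pairs for which \eqref{e:shrunk} fails. Fix $i$. If the first inequality of \eqref{e:shrunk} fails at time $t$, then the first inequality of \eqref{e:cut} holds at fewer than $1/\delta$ of the preceding $K$ times, because $(1-\delta)^{1/\delta}<\frac12$. So among any $K$ consecutive times, there are at most $1+1/\delta$ at which the former fails and the latter holds. The same is true for $l_j$. The average number of pairs in this class is thus at most $4M/(\delta K)\le10^{-3}M$.

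Third, by Lemma~\ref{l:overlap}, every remaining pair was balanced at one of the preceding $K$ times. The average number of these pairs is at most $K\langle b\rangle\le2\cdot10^{-4}M$.

Let $\sigma(t)$ be the number of sites that belong to a sharing pair. Adding the three bounds and doubling, we get $\langle\sigma\rangle\le0.004M$.

\textbf{The contradiction.} For the sites that belong to a sharing pair we use $\log(1+\nu)\le5+\nu/200$ and \eqref{e:2M}. For the other sites, the numbers $\nu_i^\circ$ add up to at most $M$, and we use
\[
\log(1+\nu)\le\log\tfrac43+\nu\log\tfrac32\qquad(\nu=1,2,\dots).
\]
This gives
\[
\sum_i\log(1+\nu_i^\circ)\le5\sigma+0.01M+\#\{i:\nu_i\ge1\}\log\tfrac43+M\log\tfrac32.
\]
Together with \eqref{e:lower}, \eqref{e:trim} and Lemma~\ref{l:typical}, it follows that
\[
\log\beta\le0.04+0.8\log\tfrac43+\log\tfrac32<\log2-0.017.
\]
This is false for $\eps\le0.01$. So Proposition~\ref{p:many} follows from the two lemmas.

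\begin{proof}[Proof of Lemma~\ref{l:typical}]
Fix a component of $\R^M\setminus\cC$. For $x$ in it, enumerate $\bigcup_i(x_i+\Z)$ as $\dots<z_0<z_1<\cdots$, with $z_0=x_1$. The site to which $z_k$ belongs does not depend on $x$. We write $\tilde w_k$ for its weight.

For $x\notin\cS$, the interval $(z_0,z_0+\frac12]$ contains exactly $M$ sites and antipodes in total. They are $z_1,\dots,z_q$ and $z_{q+1}-\frac12,\dots,z_M-\frac12$ for some $q<M$. Reading them from left to right, write $0$ for a site and $1$ for an antipode. The resulting word $\xi(x)\in\{0,1\}^M$ determines all the integers $[x_i-x_j]$.

We claim that there is a set $\mathcal E$ of at most $2^Me^{-cM}$ words with the following property. If $\xi(x)\notin\mathcal E$, then $x$ has at most $\eta M$ balanced pairs, and at least $0.24M$ sites have no antipode between their two neighbours. Here $c>0$ and the required lower bound on $M$ depend only on $\eta$.

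To prove the claim, give all words equal probability. Three equal consecutive letters produce a site with no antipode between its neighbours. The number of such triples has mean $(M-2)/4$, and changing one letter changes it by at most three. By Azuma's inequality, it is at least $0.24M$ outside a set of exponentially small probability.

Next, every balanced pair, with at most one exception, corresponds to two different letters in consecutive positions $m+1,m+2$. Let $p_m$ be the number of zeros among the first $m$ letters. The two letters represent $z_k$ and $z_l-\frac12$, where $k=p_m+1$ and $l=q+m+2-k$. The pair is balanced only if
\[
\sum_{k<h<l}\tilde w_h\le\frac12\le\sum_{k\le h\le l}\tilde w_h .
\]
If $(k,l)$ satisfies the second inequality, then $(k-a,l+a)$ violates the first for every $a\ge2$. Thus $p_m$ must belong to a set $Z_{q,m}$ of at most two integers, which depends on the word only through $q$.

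Treat $q$ as a fixed parameter. Given the first $m$ letters, the probability that $p_{m+s}\in Z_{q,m+s}$ is at most $2/\sqrt s$. So the conditional expectation of the number of such visits in the next $L$ steps is at most $4\sqrt L$. Choose $L$ with $4\sqrt L\le\eta L/4$, and apply Azuma's inequality to blocks of length $L$. The total number of visits exceeds $\eta M/2$ only with exponentially small probability. A union bound over the $M$ values of $q$ proves the claim.

Now $P_t$ lies in one component of $\R^M\setminus\cC$, which is determined by $\cF_t$. Let $e_t$ be the probability that $\xi(X(t))$ belongs to the corresponding set $\mathcal E$. First specifying whether this happens, we bound the conditional entropy by
\[
H(\cF_{t+1}\mid\cF_t)\le(M+1)\log2-cMe_t.
\]
On the other hand, in $P_n$ the coordinate $x_1$ ranges over an interval of length at most $\beta^n$, and each $x_i-x_1$ over an interval of length at most one. So $\operatorname{vol}P_n\le\beta^n$, and every atom of $\cF_n$ has probability at most $\beta^{-(M-1)n}/\operatorname{vol}P_0$. Hence $H(\cF_n)\ge(M-1)n\log\beta+\log\operatorname{vol}P_0$. Comparing the two estimates gives
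\[
\limsup_n\frac1n\sum_{t<n}e_t\le\frac1c\Big(\frac{2\log2}M+\log\frac1{1-\eps}\Big).
\]
This is at most $\eta$ for large $M$ and small $\eps$. A site with no antipode between its neighbours has $\nu_i=0$, and $b\le M$ always. The lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:overlap}]
We use the following consequence of \eqref{e:G}. If $x\notin\cS$ and $x_j-x_i\equiv u\pmod1$ with $|u|<1$, then
\begin{equation}\label{e:diff}
G(x)_j-G(x)_i\equiv\beta u+2\eps\operatorname{sign}(u)\,a\pmod 1,
\end{equation}
where $a\in[0,1]$ is the total weight of the sites whose antipodes lie between $x_i$ and $x_i+u$.

Put $R=r_i(t)+l_j(t)$. For $t-K\le s\le t$ and $0\le\theta<1$, let
\[
x^\theta(s)=X(s)+\theta\beta^{s-t}\big(r_i(t)\mathbf e_i-l_j(t)\mathbf e_j\big),
\]
where $\mathbf e_i,\mathbf e_j$ are coordinate vectors. By \eqref{e:shrunk}, the point $x^\theta(t-K)$ is the midpoint of two points of $P_{t-K}$, so it lies in $P_{t-K}$.

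For $s<t$, moving only one of the two coordinates in this way keeps us in $P_s'$. For a pair other than $\{i,j\}$, the difference of the coordinates of $x^\theta(s)$ equals that for one of these two single moves. Hence no such difference lies in $\frac12\Z$.

As long as the segment $\theta\mapsto x^\theta(s)$ avoids $\cS$, it is mapped to the next segment and stays in $V$. But $x^\theta(t)\in\cC$ for $\theta=D/R$. So there is a first time $s<t$ at which the segment meets $\cS$. It does so at a single parameter $\theta_0\in(0,1)$, where $i$ and $j$ are antipodal. No other site or antipode is crossed along the segment, so $X_i(s)+\frac12$ and $X_j(s)$ are consecutive among the sites and antipodes.

Let $W$ be the weight of the open arc from $j$ to $i$, and $W'$ that of the open arc from $i$ to $j$. Both are constant along the segment, and $W+W'+w_i+w_j=1$. It remains to show that $W,W'\le\frac12$. Put $R'=\beta^{s+1-t}R$. By \eqref{e:diff}, the difference of coordinates $j$ and $i$ of $G(x^\theta(s))$ is congruent to
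\[
\psi(\theta)=(\theta_0-\theta)R'+\begin{cases}\eps(1-2W'),&\theta<\theta_0,\\ -\eps(1-2W),&\theta>\theta_0.\end{cases}
\]
Since $G(x^\theta(s))\in V$, the function $\psi$ never vanishes.

Start from $u_{s+1}=\psi(0)$, and define $u_\tau\equiv X_j(\tau)-X_i(\tau)$ for $s+1<\tau\le t$ recursively by the right-hand side of \eqref{e:diff}. Induction gives
\[
|u_\tau|+2\eps\le\beta^{\tau-t}R+3\cdot2^{\tau-s-1}\eps<\tfrac12 .
\]
Therefore $u_t=D$. The recursion preserves the sign and multiplies the modulus by at least $\beta$. Hence $0<\psi(0)\le\beta^{s+1-t}D<R'$. It follows that
\[
\psi(1^-)=\psi(0)-R'-2\eps(w_i+w_j)<0.
\]
So $\psi$ changes sign, and it can do so only at its jump. This means $\eps(1-2W')\ge0\ge-\eps(1-2W)$. As $\eps>0$, the pair is balanced at time $s$.
\end{proof}

\subsection{Few clusters: proof of Proposition~\ref{p:few}}
Put $k=2M^2$ and $\bar r=2^{-k-4}$, and assume $\eps\le\bar r$. Then $\lambda\ge\sqrt2$. Note also that $|F_w(x)_i-2x_i|\le\eps$.

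We construct cubes $Q_t$ of radius $r_t\le\bar r$ with $Q_0\subset U$ and $Q_{t+1}\subset F_w(Q_t)$. Let $a_t$ be the number of pairs of sites that are antipodal somewhere in $Q_t$. Each such pair gives one hyperplane, which is avoided by a subcube of half the radius. So by \eqref{e:expand} we can take
\[
r_{t+1}=\min\{\bar r,\ \sqrt2\cdot2^{-a_t}r_t\}.
\]
If a pair is counted at time $t$, its difference is within $4\bar r$ of $\frac12$ throughout $Q_t$. For $1\le s\le k$, the difference is then within $2^s(4\bar r+2\eps)\le\frac38$ of zero throughout $Q_{t+s}$. So the pair is not counted during the next $k$ steps. Hence the sum of the $a_t$ over any $s$ consecutive times is at most $s/4+M^2/2$, and
\[
r_t\ge2^{-M^2/2}\min\{\bar r,\ 2^{t/4}r_0\}.
\]
For all large $t$ we thus have $r_t\ge r_*:=2^{-M^2/2}\bar r$.

Let $z=(\frac1M,\dots,1)$. Choose $h$ with $2^{-h}\le r_*/2$, and put $\delta=2^{-h}/(2M)$. For large $t$ there is a point $x$ with $2^hx\equiv z$ and $B(x,\delta)\subset Q_t$. For $0\le s<h$ we have $\|2^s(x_i-x_j)-\frac12\|\ge2\delta$, since otherwise $\|z_i-z_j\|<1/M$. So $B(2^sx,\delta)$ avoids $\cS$. If $\eps\le(\sqrt2-1)\delta$, then \eqref{e:expand} gives
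\[
F_w(B(2^sx,\delta))\supset B(2^{s+1}x,\delta)\qquad(0\le s<h).
\]
Therefore $z\in F_w^{t+h}(U)$. Our conditions on $\eps$ depend only on $M$. This proves Proposition~\ref{p:few} and completes the proof of Theorem~\ref{t:top}.

\section{Proofs of Theorems~\ref{t:lin} and~\ref{t:nonlin}}\label{s:measures}

From now on $N$ is fixed, and constants may depend on it. In all the cases considered, $\lambda>1$.

\subsection{Uniqueness}
The next proposition gives Theorem~\ref{t:nonlin}(a). Its proof uses the standard construction of inverse branches in the natural extension.

\begin{prop}\label{p:unique}
Under the assumptions of Theorem~\ref{t:top}, every acim of $F$ is exact. Consequently there is at most one.
\end{prop}

\begin{proof}
Let $\mu=\rho\Leb$ be an acim, and let $(x_n)_{n\in\Z}$ be its natural extension. Invariance gives $\rho\circ F\ge\rho/|\det DF|$ almost everywhere. So $\log\rho\circ F-\log\rho$ is bounded below. By the ergodic theorem, $\frac1n(\log\rho(x_0)-\log\rho(x_{-n}))$ converges almost surely in $(-\infty,\infty]$. By stationarity it tends to zero in probability. Hence almost surely $\rho(x_{-n})\le\lambda^{n/2}$ for large $n$.

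The probability that $\rho(x_{-n})\le\lambda^{n/2}$ and $\operatorname{dist}(x_{-n},\cS)<\lambda^{-n}$ is $O(\lambda^{-n/2})$. The Borel--Cantelli lemma now gives
\begin{equation}\label{e:slow}
\inf_{n\ge1}\lambda^n\operatorname{dist}(x_{-n},\cS)>0\quad\text{almost surely.}
\end{equation}

Suppose that $A$ is a Borel tail set with $0<\mu(A)<1$. By \eqref{e:slow}, for small $r>0$ the sets
\[
\Gamma_n=\{x: B(F^kx,2r\lambda^{k-n})\cap\cS=\emptyset\text{ for }0\le k<n\}
\]
have $\mu$-measure close to one, uniformly in $n$. By absolute continuity, $\Leb(\Gamma_n\cap A)$ and $\Leb(\Gamma_n\setminus A)$ are then bounded away from zero. For $x\in\Gamma_n$, the inverse branches in \eqref{e:expand} compose to an inverse branch of $F^n$ on $B(F^nx,2r)$ that sends $F^nx$ to $x$. It contracts by $\lambda^{-n}$, and its Jacobian has bounded distortion since $T$ is $C^2$.

Cover $\T^N$ by cubes $B_1,\dots,B_p$ of radius $r$. Let $\mathcal Z_n$ be the family of their images under these branches. It covers $\Gamma_n$. Different branches over the same cube have disjoint images, so no point lies in more than $p$ members. Let $\alpha_Z=\Leb(A\cap Z)/\Leb(Z)$. The diameters tend to zero, so approximating $1_A$ in $L^1$ by continuous functions gives
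\[
2\sum_{Z\in\mathcal Z_n}\alpha_Z(1-\alpha_Z)\Leb(Z)=\sum_{Z\in\mathcal Z_n}\int_Z|1_A-\alpha_Z|\longrightarrow0.
\]
Both $\sum\alpha_Z\Leb(Z)$ and $\sum(1-\alpha_Z)\Leb(Z)$ are bounded away from zero. So there are $Z_n,Z_n'\in\mathcal Z_n$ with $\alpha_{Z_n}\to1$ and $\alpha_{Z_n'}\to0$. Along a subsequence, they lie over fixed cubes $B$ and $B'$.

By Theorem~\ref{t:top}, there are non-empty open sets $O\subset B$ and $O'\subset B'$ that some $F^k$ maps diffeomorphically onto the same set. The parts of $Z_n$ and $Z_n'$ over $O$ and $O'$ occupy proportions of $Z_n$ and $Z_n'$ that are bounded away from zero. Matching points with the same image under $F^{n+k}$ is a bijection between these parts, with bounded distortion. It preserves membership of the tail set $A$. This contradicts $\alpha_{Z_n}\to1$ and $\alpha_{Z_n'}\to0$.

So every acim is exact, and hence ergodic. The average of two different acims would not be ergodic.
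\end{proof}

\subsection{Existence and mixing}
For a large integer $L$, divide $\R^N$ into the open polytopes on which all the integers $[x_i-x_j]$ and $\lfloor L\Phi(x)_i\rfloor$ are constant. They project to finitely many \emph{cells} $O_a\subset\T^N$. On each cell, $F$ extends to a $C^2$ diffeomorphism of a neighbourhood of the closure, which expands Euclidean lengths by at least $\omega(1-\eps)>1$. Let $D_n$ be the largest number of cylinders $\bigcap_{t<n}F^{-t}O_{a_t}$ whose closures have a common point.

We use a theorem of Thomine \cite[Theorem 1.4]{Th}. For a piecewise $C^2$ expanding map on finitely many pieces bounded by compact $C^1$ hypersurfaces, it bounds the essential spectral radius of the transfer operator on $BV$ by $\lim_nD_n^{1/n}$ divided by the minimal expansion.

\begin{lem}\label{l:stable}
Under the assumptions of Theorem~\ref{t:top}, if $D_n$ grows subexponentially, then $F$ is stable.
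\end{lem}

\begin{proof}
The essential spectral radius of $\mathcal L$ is less than one. The operator preserves integrals and does not increase the $L^1$ norm. So $1$ is an eigenvalue, no eigenvalue has larger modulus, and there are no Jordan blocks on the unit circle.

If $\mathcal Lf=\zeta f$ with $|\zeta|=1$ and $f\ne0$, then $\mathcal L|f|\ge|f|$, and so $\mathcal L|f|=|f|$. Thus an acim $\rho\Leb$ exists. By Proposition~\ref{p:unique}, it is unique and mixing, and $|f|$ is a multiple of $\rho$. Mixing gives $\zeta^nf\to\rho\int f$ weakly, so $\zeta=1$ and $f=\rho\int f$. This proves properties (1) and (2).

Finally, the basin $\mathcal B$ of the acim is invariant, so $\Leb(\mathcal B)=\int_{\mathcal B}\mathcal L^n1\to\int_{\mathcal B}\rho=1$.
\end{proof}

If $T(x)=dx$, then $DF$ is constant. The cylinders of length $n$ are then bounded by hyperplanes with $O(n)$ different normals. Hence $D_n=O(n^N)$, and Theorem~\ref{t:lin} follows. Theorem~\ref{t:nonlin}(b) follows from the next lemma. It is in the spirit of Cowieson's genericity theorem \cite{C}, but here only the site map can be perturbed.

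\begin{lem}\label{l:generic}
Fix $\eps$ and $N$. For $T$ in a residual subset of $\mathcal T_\eps$, the sequence $D_n$ is bounded for every large $L$.
\end{lem}

\begin{proof}
Fix $L$ and $n$. Let $\Phi_a$ be the affine extension of $\Phi|_{O_a}$ to $\overline{O_a}$. A \emph{generalized orbit} of length $n$ consists of cells $O_{a_t}$ and points $x(t)\in\overline{O_{a_t}}$, $0\le t\le n$, such that
\[
x_i(t+1)=T(y_i(t)),\qquad\text{where }y(t)=\Phi_{a_t}(x(t)).
\]
Call $t<n$ a \emph{hit} if $x(t)\in\partial O_{a_t}$. At other times the point $x(t)$ determines the cell. So if no generalized orbit has more than $K_N=(4N^3)^N$ hits, then $D_n\le J^{K_N}$, where $J$ is the number of cells. By compactness, this condition on $T$ is open. It suffices to prove that it is dense, and then to intersect over $n$ and $L$.

Given a generalized orbit, let $z_1,\dots,z_m$ represent the distinct points of the circle among the $y_i(t)$. Write $y_i(t)\equiv z_{k(i,t)}$, and say that the index $k(i,t)$ \emph{occurs} at time $t$. Put $v_k=T(z_k)$, and define the linear forms
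\[
\ell_{i,t}(z)=\frac1{1-\eps}\Big(z_{k(i,t)}-\frac\eps N\sum_jz_{k(j,t)}\Big).
\]
Since $0<\eps<1$, every index occurring at time $t$ has a non-zero coefficient in $\ell_{i,t}$. The vector $(z,v)\in\R^{2m}$ satisfies the following equations, with constants from a fixed countable set:
\begin{enumerate}
\item[(i)] $v_{k(i,t)}=\ell_{i,t+1}(z)+\text{const}$, for all $i$ and all $t<n$;
\item[(ii)] for each hit, $z_k=\text{const}$ or $z_k-z_l=\text{const}$, where $k\ne l$ occur at the time of the hit.
\end{enumerate}
Indeed, (i) is the inverse of \eqref{e:phi}. At a hit, either some $y_i(t)$ lies in $L^{-1}\Z$, or two sites are antipodal. In the latter case their images differ by a number in $[\frac{1-\eps}2,\frac{1+\eps}2]$ modulo one, so that $k\ne l$.

Let $\Lambda\subset\R^{2m}$ be the affine space defined by (i) and (ii). Only countably many such spaces arise. Perturb $T$ to $T+p_\alpha$, where $p_\alpha$ is the trigonometric polynomial of degree at most $N(n+1)$ with coefficient vector $\alpha$. For $z_k$ distinct modulo one, the map $\alpha\mapsto(p_\alpha(z_k))_k$ is onto $\R^m$. So the triples $(z,v,\alpha)$ with $(z,v)\in\Lambda$, distinct $z_k$, and $v_k=T(z_k)+p_\alpha(z_k)$ form a $C^1$ manifold of dimension $\dim\Lambda+\dim\alpha-m$. If $\dim\Lambda<m$, its projection to the $\alpha$-space has measure zero. After an arbitrarily small perturbation, we may therefore assume that
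\begin{equation}\label{e:dim}
\dim\Lambda\ge m\quad\text{for every generalized orbit of length at most }n.
\end{equation}

Let $\mathcal R$ be the span of the forms in (ii) and of the differences $\ell_{i,t+1}-\ell_{j,s+1}$ with $k(i,t)=k(j,s)$ and $s,t<n$. All these forms are constant on $\Lambda$. By (i), $z$ determines each $v_k$, unless $k$ occurs only at the final time. So $\dim\Lambda\le m-\dim\mathcal R+N$, and $\dim\mathcal R\le N$. Each generator of $\mathcal R$ involves at most $2N$ indices. Hence all forms in $\mathcal R$ involve only indices from a set $E$ with $|E|\le2N^2$.

For each $k\in E$ that occurs before time $n$, choose such a time $s_k$. Let $E'$ consist of $E$ and all indices occurring at the times $s_k+1$. Then $|E'|\le4N^3$. At a hit $t$, some $k\in E$ occurs, and so $\mathcal R$ contains a form $\ell_{i,t+1}-\ell_{j,s_k+1}$. It follows that all indices occurring at time $t+1$ belong to $E'$. Thus $y(t+1)$ takes at most $K_N$ values as $t$ runs over the hits.

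If there are more than $K_N$ hits, then $y(t+1)=y(t'+1)$ for two hits $t<t'$. Consider the generalized orbit from time $t+1$ to time $t'+1$. None of its indices occurs only at the final time, so $z$ determines $v$. Its space $\mathcal R$ is non-zero, because of the hit $t'$. So for this orbit $\dim\Lambda<m$, which contradicts \eqref{e:dim}.
\end{proof}

Intersecting these residual sets over $N$ and applying Lemma~\ref{l:stable} proves Theorem~\ref{t:nonlin}(b).

\section{Concluding remarks}\label{s:remarks}

\subsection{The role of the factor two}
The threshold $1-2/d$ is sharp for the assertion about the diagonal in Theorem~\ref{t:top}. For $N=2$, the difference $u\in(-\frac12,\frac12)$ of the two sites is mapped to $\beta u$ modulo one. If $\beta\le2$, no non-singular point outside the diagonal is mapped into it. For the doubling map we therefore cannot merge all the sites, and have to stop at a bounded number of clusters. We do not claim that our thresholds are sharp for uniqueness.

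\subsection{Open problems}
Two cases of the conjecture in \cite{BKST} remain. The first concerns nonlinear site maps with $\omega\le2$. The proof of Proposition~\ref{p:many} does not extend directly, because it uses that a common rotation of all sites does not affect their differences. The second is existence of the acim for every, rather than generic, $T\in\mathcal T_\eps$. Expanding piecewise linear maps always have an acim \cite{Ts}, but piecewise smooth ones in higher dimension need not \cite{B}, so some use of the structure of $F$ is necessary.

The authors of \cite{BKST} propose a further step once uniqueness is known. They ask whether, under the acim, the empirical distribution of the sites converges as $N\to\infty$ to the invariant density of the continuum model. We have not proved this. Merging sites is a very unlikely event, and our argument gives no mixing rate that is uniform in $N$.

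\end{document}
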